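\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Roller Coaster flag polytopes]{The unimodality problem and a Roller Coaster theorem for flag polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the face numbers of a flag simplicial $d$-polytope need not be unimodal, and that linearly many of them can be put in any prescribed order. Their positions may be chosen freely between $(2/3+\eps)d$ and $(3/4-\eps)d$. The constants $2/3$ and $3/4$ are best possible, and the number of positions is optimal up to a factor of order $\log(1/\eps)$. The boundaries of our polytopes are order complexes, so the same orders occur for independence polynomials of Gorenstein graphs and for chain polynomials of Gorenstein* posets.
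\end{abstract}
\maketitle

\section{Introduction}

In the late 1950s, Motzkin conjectured that the face numbers of a convex polytope form a unimodal sequence, and Welsh raised the problem again in 1972. The conjecture is false even for simplicial polytopes, by examples of Bj\"orner \cite{B1981}, Lee and Eckhoff; see \cite[Section 8.6]{Z1995} for the history. What survives is a theorem of Bj\"orner \cite{B1994}: the face numbers of a simplicial $d$-polytope increase up to dimension about $d/2$ and decrease from dimension about $3d/4$ on. The simplicial counterexamples come from the $g$-theorem or from connected sums along facets. Neither method is suited to \emph{flag} polytopes, whose proper faces are the cliques of their graphs. There is no characterization of the face numbers of flag polytopes, and for $d\ge 3$ a connected sum along a facet is never flag.

For flag polytopes, unimodality would have followed from the Real Root Conjecture, which predicted that the face polynomial of a flag sphere has only real zeros. Gal \cite{G2005} showed in 2005 that this conjecture is true for spheres of dimension at most four and false from dimension five on. It does hold for barycentric subdivisions of simplicial polytopes, by work of Brenti and Welker \cite{BW2008}. To our knowledge, the unimodality problem itself has remained open for flag polytopes and flag spheres.

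The problem can also be phrased in terms of graphs, because the faces of a flag complex are the independent sets of the complement of its graph. Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE1987} proved that the numbers of independent sets of sizes $1,2,\dots$ in a graph can come in any order. For well-covered graphs, which correspond to pure flag complexes, unimodality was conjectured in \cite{BDN2000} and refuted by Michael and Traves \cite{MT2003}. Their Roller Coaster Conjecture, proved by Cutler and Pebody \cite{CP2017}, says that all orders occur in the upper half of the sequence. Flag spheres correspond to graphs in the much smaller class of Gorenstein graphs.

Our main result answers the unimodality problem for flag polytopes in the negative, by way of a theorem of the same type. We write $s_k$ for the number of proper faces with $k$ vertices, and we put
\[
I_d(\eps)=\Big\{k\in\Z \ \Big|\ \big(\tfrac23+\eps\big)d\le k\le \big(\tfrac34-\eps\big)d\Big\}.
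\]

\begin{theorem}[{\bf Roller Coaster theorem for flag polytopes}]\label{thm:main}
Let $0<\eps<1/24$, and let $d$ be sufficiently large in terms of $\eps$. Let $k_1,\dots,k_m$ be distinct elements of $I_d(\eps)$, listed in any order, where
\begin{equation}\label{eq:m}
m\le \frac{\eps^2 d}{4\log(136/\eps^2)}.
\end{equation}
Then there is a flag simplicial $d$-polytope with
\[
s_{k_1}<s_{k_2}<\dots<s_{k_m}.
\]
Its boundary can be chosen to be the order complex of a graded poset.
\end{theorem}

In particular, the number of peaks can grow linearly with $d$. We also give a nonunimodal example in dimension $102$ that can be checked by hand (Example~\ref{ex:102}).

The constants $2/3$ and $3/4$ cannot be improved, since the face numbers of a flag polytope are monotone on either side of this range (Proposition~\ref{prop:range}). It is less obvious that a restriction such as \eqref{eq:m} is needed, as the theorem for well-covered graphs has none. Our second result shows that it is, and that \eqref{eq:m} has the correct order of magnitude apart from the logarithm.

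\begin{theorem}\label{thm:upper}
Let $0<\eps\le 1/400$, and let $d$ be sufficiently large in terms of $\eps$. Then there are distinct $k_1,\dots,k_m\in I_d(\eps)$ with $m\le 81\eps^2d$ such that no simplicial $d$-polytope satisfies $s_{k_1}<\dots<s_{k_m}$.
\end{theorem}

As in \cite{AMSE1987,CP2017}, we only realize polynomials approximately and up to a large scalar factor. In Section~\ref{sec:sub} we do this for all nonnegative combinations of the polynomials
\begin{equation}\label{eq:b}
b_i(t)=t^i(1+t)^i(1+2t)^{d-2i}
\end{equation}
with $1\le i\le d/2$. Adding two of these with distant peaks already destroys unimodality, which is the mechanism behind the classical counterexamples. Prescribing an order takes more work. The coefficients of each $b_i$ are spread over about $\sqrt d$ positions, so neighboring coefficients cannot be adjusted one at a time. In Section~\ref{sec:rc} we use a geometric series to find a combination whose coefficients are constant on $I_d(\eps)$ up to an exponentially small error, and we show that this error can be absorbed. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}.

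\section{Background}

\subsection{Complexes, graphs and posets}

For a finite simplicial complex $\Delta$, let $s_k=s_k(\Delta)$ be the number of faces with $k$ vertices, so that $s_k=f_{k-1}$ in the usual notation. The \emph{face polynomial} of $\Delta$ is $F_\Delta(t)=\sum_{k\ge0} s_kt^k$. We write $[t^k]F$ for the coefficient of $t^k$ in a polynomial $F$. The sequence $(s_k)$ is \emph{unimodal} if it weakly increases and then weakly decreases, and $k$ is a \emph{peak} if $s_{k-1}<s_k>s_{k+1}$. The \emph{link} of a face $\sigma$ is
\[
\lk\sigma=\{\rho\in\Delta \mid \rho\cap\sigma=\emptyset,\ \rho\cup\sigma\in\Delta\}.
\]
The complex $\Delta$ is \emph{flag} if every set of pairwise adjacent vertices is a face. Links in a flag complex are flag. We apply all these terms to a simplicial polytope through its boundary complex.

If $\Delta$ is flag and $H$ is the complement of its graph, then $F_\Delta$ is the independence polynomial of $H$. The graph $H$ is \emph{Gorenstein} if the Stanley--Reisner ring of $\Delta$ is Gorenstein. This holds over every field when $\Delta$ is a sphere \cite[Section II.5]{S1996}.

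The \emph{order complex} $\Delta(P)$ of a finite poset $P$ has the chains of $P$ as its faces. It is flag, and its face polynomial is the \emph{chain polynomial} of $P$. We say that $P$ is \emph{graded of rank $d$} if all maximal chains have $d$ elements, and we then number the ranks $1,\dots,d$. We call $P$ \emph{polytopal} if moreover $\Delta(P)$ is isomorphic to the boundary complex of a simplicial $d$-polytope. A polytopal poset is \emph{Gorenstein*}, meaning that its order complex is a homology sphere.

Let $O_d$ be the poset with two elements $a_r,a_r'$ of each rank $r=1,\dots,d$, in which any two elements of different ranks are comparable. Its order complex is the boundary of the $d$-dimensional cross-polytope, with face polynomial $(1+2t)^d$.

\subsection{Face numbers of simplicial polytopes}

Throughout the paper $d\ge3$, and we use the abbreviations
\[
n=\lfloor d/2\rfloor \quad\text{and}\quad T=T(t)=t(1+t).
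\]
Note that $(1+2t)^2=1+4T$. We define $b_i=T^i(1+2t)^{d-2i}$ as in \eqref{eq:b} for all $0\le i\le n$.

The $h$-vector of a simplicial $d$-polytope is defined by writing its face polynomial as $\sum_i h_it^i(1+t)^{d-i}$. It satisfies $h_i=h_{d-i}$. With $g_0=1$ and $g_i=h_i-h_{i-1}$, the face polynomial is therefore
\[
\sum_{i=0}^n g_i\big(t^i(1+t)^{d+1-i}-t^{d+1-i}(1+t)^i\big),
\]
that is,
\begin{equation}\label{eq:g}
s_{d+1-j}=\sum_{i=0}^n g_i\left(\binom{d+1-i}{j}-\binom ij\right)\quad\text{for } 1\le j\le d+1.
\end{equation}

\begin{theorem}[{\cite{S1980}}]\label{thm:g}
Every simplicial $d$-polytope satisfies $g_i\ge0$ for $0\le i\le n$.
\end{theorem}

The next statement collects two known facts. The second is Bj\"orner's theorem, and the first comes from the standard lower bound on the number of vertices of a flag sphere (see for instance \cite{G2005}).

\begin{proposition}\label{prop:range}
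A flag simplicial $d$-polytope satisfies $s_k<s_{k+1}$ for $0\le k<(2d-1)/3$, and $s_k>s_{k+1}$ for $3d/4\le k<d$.
\end{proposition}

\begin{proof}
By \cite{B1994}, every simplicial $d$-polytope has $f_{\lfloor 3(d-1)/4\rfloor}>\dots>f_{d-1}$, which gives the second claim.

For the first, let $\sigma$ be a face with $k<d$ vertices and let $\rho$ be a facet of the sphere $\lk\sigma$. For each $v\in\rho$ there is a vertex $v'\notin\rho$ such that $(\rho\setminus\{v\})\cup\{v'\}$ is a facet of $\lk\sigma$. By flagness, $v$ is the unique vertex of $\rho$ not adjacent to $v'$. So the vertices $v'$ are distinct, and $\lk\sigma$ has at least $2(d-k)$ vertices. Double counting gives $(k+1)s_{k+1}\ge 2(d-k)s_k$.
\end{proof}

\section{Edge subdivisions of the cross-polytope}\label{sec:sub}

In this section we construct the polytopes. The following definition is modeled on the approximate well-covered independence polynomials of \cite{CP2017}.

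\begin{definition}
A polynomial $F\in\R[t]$ is an \emph{approximate face polynomial} in dimension $d$ if there are polytopal posets $P_1,P_2,\dots$ of rank $d$ such that $F_{\Delta(P_N)}/N\to F$ coefficientwise as $N\to\infty$.
\end{definition}

For $i\ge1$, a single $b_i$ is obtained from the join of $i$ large polygons and the boundary of a cross-polytope. Limits of this kind appear in Stanley's work on the $cd$-index \cite{S1994}. To realize sums of the $b_i$, we place several such joins in one sphere so that they do not interact.

Let $e=\{x,y\}$ be an edge of a complex $\Delta$. To \emph{subdivide $e$ with $N$ vertices} is to replace the join $e*\lk e$ by $L*\lk e$, where $L$ is a path from $x$ to $y$ with $N$ new interior vertices. This amounts to $N$ successive stellar subdivisions of edges. Such subdivisions were used for flag spheres in \cite{G2005}. For order complexes, the case $N=2$ is the inverse of Reading's zipping operation \cite{R2004}; see also \cite{MN2014}. We include a proof of what we need.

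\begin{lemma}\label{lem:unzip}
Let $P$ be a polytopal poset of rank $d$, and let $x<y$ be elements of consecutive ranks. Subdividing the edge $\{x,y\}$ of $\Delta(P)$ with an even number of vertices gives the order complex of a polytopal poset of rank $d$. The old elements keep their ranks, and the ranks along the new path alternate between those of $x$ and $y$.
\end{lemma}

\begin{proof}
Stellar subdivisions preserve polytopality \cite{ES1974}. A stellar subdivision of an edge $e$ also preserves flagness. Indeed, a clique avoiding the new vertex is an old clique not containing $e$. Any other clique consists of the new vertex, at most one end of $e$, and a face of $\lk e$.

By induction it suffices to treat two new vertices. Let the path be $x,y',x',y$, and give $x',y'$ the ranks of $x,y$. Write $u\prec v$ if $u$ and $v$ are adjacent in the new complex and $u$ has the smaller rank. As the complex is flag and pure, we only need to check that $\prec$ is transitive.

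The relation $\prec$ consists of the old relations other than $x<y$, the relations $x\prec y'$, $x'\prec y'$ and $x'\prec y$, and the relations
\[
z\prec x',y' \ \text{ for } z<x, \qquad x',y'\prec z \ \text{ for } z>y.
\]
Let $\varphi$ send $x'$ to $x$ and $y'$ to $y$, and fix the old elements. If $u\prec v\prec w$, then $\varphi(u)<\varphi(v)<\varphi(w)$. If $u$ and $w$ are old, then $u\prec w$ because their ranks differ by at least two. If $u$ is new, then $\varphi(v)\ge y$, so $w$ is an old element above $y$, and $u\prec w$. If $w$ is new, then $\varphi(v)\le x$, so $u$ is an old element below $x$, and again $u\prec w$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $e_1,\dots,e_r$ be pairwise disjoint edges of a complex $\Delta$, and let $\Delta'$ be obtained by subdividing each $e_l$ with $N_l$ vertices. Then
\[
F_{\Delta'}=\sum_{S}\Big(\prod_{l\in S}N_l\Big)\,T^{|S|}\,F_{\lk e_S},
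\]
where $S$ runs over the subsets of $\{1,\dots,r\}$ for which $e_S=\bigcup_{l\in S}e_l$ is a face of $\Delta$, and links are taken in $\Delta$.
\end{lemma}

\begin{proof}
Each face of $\Delta'$ arises from a unique face $\rho$ of $\Delta$ by replacing every $e_l\subseteq\rho$ with an interior vertex or an edge of the corresponding path. These choices are counted by $N_lt+(N_l+1)t^2=t^2+N_lT$. Hence
\[
F_{\Delta'}=\sum_{\rho\in\Delta}t^{|\rho|}\prod_{e_l\subseteq\rho}\big(1+N_lT/t^2\big).
\]
Now expand the product and use $\sum_{\rho\supseteq e_S}t^{|\rho|}=t^{2|S|}F_{\lk e_S}$.
\end{proof}

\begin{lemma}\label{lem:seed}
There is a polytopal poset of rank $d$ with chains $X_1,\dots,X_n$ such that
\begin{enumerate}
\item the chain $X_i$ has one element of each of the ranks $1,\dots,2i$ and no others;
\item the link of $X_i$ has face polynomial $(1+2t)^{d-2i}$;
\item for $i\ne j$, no element of $X_i$ is equal or adjacent to an element of $X_j$.
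\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma_r$ be the order complex of the part of $O_d$ of rank greater than $r$. Begin by subdividing the edge $\{a_1,a_2\}$ of $\Delta(O_d)$ with $4n$ vertices. The new path is an induced subgraph, so we can choose $n$ of its edges $X_1,\dots,X_n$ satisfying (3). Each of them has ranks $1,2$ and link $\Sigma_2$.

We now lengthen the chains one element at a time. We maintain (3), together with the property that a chain with $r$ elements has ranks $1,\dots,r$ and link $\Sigma_r$. Suppose that $X_i$ has $r<2i$ elements, and let $x$ be the largest. Subdivide $e=\{x,a_{r+1}\}$ with two vertices, as in Lemma~\ref{lem:unzip}, and add to $X_i$ the new neighbor $y'$ of $x$, which has rank $r+1$. The link of $X_i\cup\{y'\}$ is the former link of $X_i\cup\{a_{r+1}\}$, which is $\Sigma_{r+1}$.

Every vertex of $e*\lk e$ was equal or adjacent to $x$, so none of them lies in $X_j$ for $j\ne i$. Thus the faces meeting $X_j$ are unchanged. In particular $X_j$ keeps its link and has no element adjacent to $y'$. When the process ends, (1), (2) and (3) hold.
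\end{proof}

\begin{proposition}\label{prop:approx}
For all real numbers $\gamma_1,\dots,\gamma_n\ge0$, the polynomial $\sum_{i=1}^n\gamma_ib_i$ is an approximate face polynomial in dimension $d$.
\end{proposition}

\begin{proof}
Start from the poset of Lemma~\ref{lem:seed}. Split each $X_i$ into $i$ disjoint edges, with ranks $\{1,2\},\dots,\{2i-1,2i\}$, and subdivide each of these with
\[
N_i=2\big\lfloor (\gamma_iN)^{1/i}/2\big\rfloor
\]
vertices. By Lemma~\ref{lem:unzip}, the result is the order complex of a polytopal poset $P_N$.

We compute its face polynomial with Lemma~\ref{lem:count}. By (3), each set of edges in that sum lies within a single $X_i$. By (2), the set of all $i$ edges of $X_i$ contributes $N_i^{\,i}\,b_i$, and $N_i^{\,i}/N\to\gamma_i$. Each proper subset contributes a fixed polynomial times a factor that is $O(N^{(i-1)/i})$. Dividing by $N$ gives the result.
\end{proof}

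This is enough to rule out unimodality.

\begin{example}\label{ex:102}
Let $d=102$. From $4b_1=(1+2t)^d-(1+2t)^{d-2}$ we get
\[
[t^k]b_1=2^{k-2}\binom dk\frac{k(2d-1-k)}{d(d-1)},
\qquad\text{while}\qquad [t^k]b_{51}=\binom{51}{k-51}.
\]
Let $U$ and $V$ be the positive multiples of $b_1$ and $b_{51}$ in which $t^{72}$ has coefficient $1$. Their coefficients in degrees $71,72,73$ are
\[
\Big(1+\frac{625}{4061},\ 1,\ 1-\frac{68}{393}\Big)
\quad\text{and}\quad
\Big(1-\frac{10}{31},\ 1,\ 1+\frac4{11}\Big).
\]
So the middle one of these three coefficients of $U+\mu V$ is strictly the smallest exactly when
\[
\frac{374}{786}<\mu<\frac{375}{786}.
\]
By Proposition~\ref{prop:approx}, some flag simplicial $102$-polytope has $s_{71}>s_{72}<s_{73}$.
\end{example}

\section{Roller Coaster flag polytopes}\label{sec:rc}

Fix $0<\eps<1/24$. Our aim is to show that, on any small enough set of positions in $I_d(\eps)$, the constant vector is an interior point of the cone spanned by $b_1,\dots,b_n$. For $\tau\ge1$, consider the element
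\[
G_\tau(t)=\sum_{i=1}^n\frac{b_i(t)}{b_i(\tau)}
\]
of this cone. On $I_d(\eps)$, its coefficients are very close to a geometric progression.

\begin{lemma}\label{lem:flat}
There is a constant $C$, depending only on $\eps$, such that
\[
\Big|\,\tau^k\,[t^k]G_\tau-(1+\tau)(1+2\tau)\Big|\le C e^{-\eps^2d/2}
\]
for all $k\in I_d(\eps)$ and all $\tau\in[1,e^\eps]$.
\end{lemma}

\begin{proof}
Put $\beta_i(t)=b_i(t)/b_i(\tau)$. The $\beta_i$ form a geometric progression with ratio
\[
\frac{T(t)\,(1+4T(\tau))}{T(\tau)\,(1+4T(t))}.
\]
Summing it, and using $T(\tau)-T(t)=(\tau-t)(1+\tau+t)$, we find
\[
G_\tau=R_\tau\cdot(\beta_0-\beta_n),
\qquad\text{where}\quad
R_\tau(t)=\frac{(1+2\tau)^2\,t(1+t)}{(\tau-t)(1+\tau+t)}.
\]
We extract the coefficient of $t^k$ by Cauchy's formula on the circle $|t|=\tau e^{-\eps}$. For the term $R_\tau\beta_0$ we then move the contour to $|t|=\tau e^{\eps}$. Since $\tau e^\eps<1+\tau$, the only pole crossed is $t=\tau$, where $R_\tau\beta_0\,t^{-k-1}$ has residue $-(1+\tau)(1+2\tau)\tau^{-k}$.

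By compactness, $|R_\tau|$ is bounded on both circles by a constant $C_0$ that depends only on $\eps$. The $\beta_i$ have nonnegative coefficients, so
\begin{equation}\label{eq:err}
\Big|\,\tau^k\,[t^k]G_\tau-(1+\tau)(1+2\tau)\Big|
\le C_0\Big(e^{-\eps k}\beta_0(\tau e^{\eps})+e^{\eps k}\beta_n(\tau e^{-\eps})\Big).
\end{equation}

For $y>0$, the function $\theta\mapsto\log(1+ye^\theta)$ has second derivative between $0$ and $1/4$. This gives Hoeffding's inequality
\[
\frac{1+ye^\theta}{1+y}\le\exp\Big(\frac{y}{1+y}\,\theta+\frac{\theta^2}8\Big)
\quad\text{for } \theta\in\R,
\]
and it also gives $2\tau/(1+2\tau)\le 2/3+\eps/4$. As $b_0=(1+2t)^d$ and $k\ge(2/3+\eps)d$, we obtain
\[
e^{-\eps k}\beta_0(\tau e^{\eps})
\le\exp\Big(-\eps k+\eps\Big(\frac23+\frac\eps4\Big)d+\frac{\eps^2d}8\Big)
\le e^{-5\eps^2d/8}.
\]
Next, $b_n=t^n(1+t)^n(1+2t)^{d-2n}$, and $y/(1+y)\ge1/2$ for $y=\tau$ and $y=2\tau$. Since $n+(d-n)/2\ge(3d-1)/4$ and $k\le(3/4-\eps)d$, we obtain
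\[
e^{\eps k}\beta_n(\tau e^{-\eps})
\le\exp\Big(\eps k-\eps\,\frac{3d-1}4+\frac{\eps^2d}8\Big)
\le 2e^{-7\eps^2d/8}.
\]
By \eqref{eq:err}, the lemma holds with $C=3C_0$.
\end{proof}

We also need to know that a sum of few powers cannot be too small on a short interval. Bounds of this type go back to Tur\'an \cite{T1984}, and the proof below is the usual interpolation argument.

\begin{lemma}\label{lem:turan}
Let $K\subseteq\{0,\dots,d\}$ have $m\ge1$ elements, let $\Lambda(\tau)=\sum_{k\in K}\lambda_k\tau^{-k}$ with $\lambda_k\in\R$, and let $0<\eta\le1$. Then for every $k\in K$,
\[
|\lambda_k|\le e^{\eta d}\Big(\frac{17}\eta\Big)^m\max_{1\le\tau\le e^\eta}|\Lambda(\tau)|.
\]
\end{lemma}

\begin{proof}
Put $z_l=e^{\eta l/m}\ge1$ for $l\in K$ and $\tau_j=e^{\eta(1-j/m)}$ for $0\le j<m$, so that $\tau_j^{-l}=e^{-\eta l}z_l^{\,j}$. Fix $k\in K$ and write
\[
p(z)=\prod_{l\in K\setminus\{k\}}(z-z_l)=\sum_{j=0}^{m-1}p_jz^j.
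\]
Then $\sum_jp_j\Lambda(\tau_j)=\lambda_ke^{-\eta k}p(z_k)$, and $\sum_j|p_j|=\prod_{l\ne k}(1+z_l)\le\prod_{l\ne k}2z_l$. It therefore suffices to show that
\[
\prod_{l\ne k}\frac{2z_l}{|z_k-z_l|}\le\Big(\frac{17}\eta\Big)^m.
\]
For real $x$ we have $|e^x-1|\ge 1-e^{-|x|}\ge|x|/(1+|x|)$. Taking $x=\eta(k-l)/m$, we see that the factor indexed by $l$ is at most $2\big(1+m/(\eta|k-l|)\big)$. The $j$th smallest of the distances $|k-l|$ is at least $j/2$. Hence the product is at most
\[
\prod_{j=1}^{m-1}2\Big(1+\frac{2m}{\eta j}\Big)
\le\prod_{j=1}^{m}\frac{6m}{\eta j}
=\Big(\frac6\eta\Big)^m\frac{m^m}{m!}
\le\Big(\frac{6e}\eta\Big)^m\le\Big(\frac{17}\eta\Big)^m. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:interior}
Let $d$ be sufficiently large in terms of $\eps$, and let $K\subseteq I_d(\eps)$ be a nonempty set whose size $m$ satisfies \eqref{eq:m}. Then $(1,\dots,1)$ is an interior point of the convex cone in $\R^K$ spanned by the vectors $([t^k]b_i)_{k\in K}$ for $1\le i\le n$.
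\end{proposition}

\begin{proof}
Suppose not. By the separating hyperplane theorem there is a nonzero $\lambda\in\R^K$ with
\[
y_i:=\sum_{k\in K}\lambda_k\,[t^k]b_i\ge0 \ \text{ for } 1\le i\le n,
\qquad\text{and}\qquad \sum_{k\in K}\lambda_k\le0.
\]
Normalize so that $\sum_k|\lambda_k|=1$. Put $\Lambda(\tau)=\sum_k\lambda_k\tau^{-k}$ and
\[
\psi(\tau)=\sum_{k\in K}\lambda_k\,[t^k]G_\tau=\sum_{i=1}^n\frac{y_i}{b_i(\tau)}.
\]
With $E=Ce^{-\eps^2d/2}$, Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:psi}
|\psi(\tau)-(1+\tau)(1+2\tau)\Lambda(\tau)|\le E\quad\text{for } 1\le\tau\le e^\eps.
\end{equation}
Since $\Lambda(1)\le0$, it follows that $\psi(1)\le E$. The $y_i$ are nonnegative, and each $b_i(\tau)$ is positive and increasing in $\tau$. Hence $0\le\psi(\tau)\le\psi(1)\le E$ for all $\tau\ge1$. A second use of \eqref{eq:psi} now yields
\[
|\Lambda(\tau)|\le \frac{2E}6\le E\quad\text{for } 1\le\tau\le e^\eps.
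\]

We apply Lemma~\ref{lem:turan} with $\eta=\eps^2/8$. Condition \eqref{eq:m} says precisely that $(17/\eta)^m\le e^{\eps^2d/4}$. Therefore
\[
1=\sum_{k\in K}|\lambda_k|\le m\,e^{\eps^2d/8}\,e^{\eps^2d/4}\,E\le Cd\,e^{-\eps^2d/8},
\]
which is false for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\{k_1,\dots,k_m\}$. By Proposition~\ref{prop:interior}, for small $\delta>0$ there are $\gamma_1,\dots,\gamma_n\ge0$ such that
\[
[t^{k_j}]\sum_{i=1}^n\gamma_ib_i=1+j\delta\quad\text{for } j=1,\dots,m.
\]
Proposition~\ref{prop:approx} provides polytopal posets $P_N$ of rank $d$ such that $s_{k_j}(\Delta(P_N))/N$ tends to $1+j\delta$ for each $j$. For large $N$, the complex $\Delta(P_N)$ is the boundary of a flag simplicial $d$-polytope with $s_{k_1}<\dots<s_{k_m}$.
\end{proof}

\begin{corollary}
There is an absolute constant $c>0$ such that, for all large $d$, each of the following can have at least $cd$ peaks:
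\begin{enumerate}
\item the face numbers of a flag simplicial $d$-polytope;
\item the coefficients of the independence polynomial of a Gorenstein graph with independence number $d$;
\item the coefficients of the chain polynomial of a Gorenstein* poset of rank $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\eps=1/48$, and let $m$ be the largest integer satisfying \eqref{eq:m}. Choose $m$ consecutive integers in $I_d(\eps)$, and list the odd ones before the even ones. In the polytope given by Theorem~\ref{thm:main}, every even integer strictly inside this block is a peak. This proves (1). For (2) take the complement of the graph of the polytope, and for (3) take the underlying poset.
\end{proof}

\section{Orders that do not occur}\label{sec:upper}

To exclude an order, it is enough to find a linear inequality for face numbers whose coefficients have negative sum. We derive such an inequality from Theorem~\ref{thm:g}. In this section $\binom xr$ is regarded as a polynomial in $x$, so it is also defined for negative $x$.

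\begin{lemma}\label{lem:ineq}
Let $p\ge n/2$ and $u\ge0$ be integers. Put $q=2p-n$ and $r=2u+1$, and assume $p+r\le d+1$. Then there are real numbers $\lambda_p,\dots,\lambda_{p+r}$ such that every simplicial $d$-polytope satisfies $\sum_j\lambda_js_{d+1-j}\ge0$, and
\[
\sum_{j=p}^{p+r}\lambda_j=\binom{q+r+1}{r}-\binom{p+u+1}{u}.
\]
\end{lemma}

\begin{proof}
Define the polynomials
\[
Q(x)=\binom{x-2p-2}{r}+\binom{q+r+1}{r}
\quad\text{and}\quad
A(x)=\binom xp\,Q(x).
\]
As $A$ has degree $p+r$ and vanishes at $0,\dots,p-1$, we can write $A(x)=\sum_{j=p}^{p+r}\lambda_j\binom xj$.

Since $r$ is odd, $\binom{-q-2}r=-\binom{q+r+1}r$, and so $Q(n)=0$. Since $r-1$ is even,
\[
Q(x+1)-Q(x)=\binom{x-2p-2}{r-1}\ge0\quad\text{for all } x\in\Z.
\]
Thus $A(x)\le0$ for integers $0\le x\le n$, and $A(x)\ge0$ for integers $x\ge n$. By \eqref{eq:g} and Theorem~\ref{thm:g},
\[
\sum_j\lambda_js_{d+1-j}=\sum_{i=0}^ng_i\big(A(d+1-i)-A(i)\big)\ge0.
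\]

To sum the $\lambda_j$ we use the identity
\[
\sum_{x\ge0}2^{-x-1}\binom xj(1+z)^x=\frac{(1+z)^j}{(1-z)^{j+1}},
\]
in which the series converges uniformly near $z=0$. Setting $z=0$ shows that $\sum_j\lambda_j=\sum_{x\ge0}2^{-x-1}A(x)$, and that the second summand of $Q$ contributes $\binom{q+r+1}r$ to this sum. The first summand contributes
\[
[z^r]\,\frac{(1+z)^{-p-2}}{(1-z)^{p+1}}
=[z^{2u+1}]\,\frac{1-z}{(1-z^2)^{p+2}}
=-\binom{p+u+1}{u}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:ineq} with
\[
p=\big\lceil(\tfrac14+\eps)d\big\rceil+1\quad\text{and}\quad u=\lfloor40\eps^2d\rfloor.
\]
For large $d$, the positions $d+1-j$ with $p\le j\le p+r$ lie in $I_d(\eps)$, and their number is $m=2u+2\le81\eps^2d$.

We have $q=2\eps d+O(1)$ and $r=80\eps^2d+O(1)$. So, as $d\to\infty$,
\[
\frac{e\,(q+r+1)}{r}\longrightarrow\frac{e\,(1+40\eps)}{40\eps}\le\frac{1.1\,e}{40\eps}<\frac3{40\eps}.
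\]
The standard bounds $(a/b)^b\le\binom ab\le(ea/b)^b$ then give, for large $d$,
\[
\binom{q+r+1}{r}\le\Big(\frac3{40\eps}\Big)^{2u+1}
=\frac3{40\eps}\Big(\frac9{10}\Big)^u\Big(\frac1{160\eps^2}\Big)^u
<\Big(\frac pu\Big)^u\le\binom{p+u+1}{u}.
\]
Hence $\sum_j\lambda_j<0$.

List the indices as $j_1,\dots,j_m$ with $\lambda_{j_1}\ge\dots\ge\lambda_{j_m}$, and put $k_l=d+1-j_l$. If a simplicial $d$-polytope had $s_{k_1}<\dots<s_{k_m}$, then Chebyshev's sum inequality would give
\[
m\sum_{l=1}^m\lambda_{j_l}s_{k_l}\le\Big(\sum_{l=1}^m\lambda_{j_l}\Big)\Big(\sum_{l=1}^ms_{k_l}\Big)<0,
\]
contradicting Lemma~\ref{lem:ineq}.
\end{proof}

Two quantitative questions remain. We have not determined the least dimension of a flag polytope with nonunimodal face numbers, which is at most $102$ by Example~\ref{ex:102}. We have also not closed the logarithmic gap between Theorems~\ref{thm:main} and~\ref{thm:upper}. The logarithm enters only through Lemma~\ref{lem:turan}, and we expect that it can be removed.

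\begin{conjecture}
There is an absolute constant $c>0$ such that Theorem~\ref{thm:main} holds with \eqref{eq:m} replaced by $m\le c\,\eps^2d$.
\end{conjecture}

\end{document}
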